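\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Inner rates of complex germs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A divisor over a complex germ of dimension $n$ has $n$ inner rates, which describe how the inner metric collapses along it. We prove a Laplacian formula for each of them, in every dimension and for arbitrary singularities. This extends the formula of Belotto da Silva, Fantini and Pichon for isolated surface singularities, and computes all the rates on a resolution from the polar hypersurfaces of a flag of generic slices. We also show that the data which suffice for surfaces, namely the topology, the hyperplane sections and the polar varieties of the germ itself, determine the sum of the nontrivial rates and, up to scale, no other linear combination of them. They do not determine the inner Lipschitz type of a weighted homogeneous isolated hypersurface singularity in $\C^4$.
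\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^N,0)$ be a reduced complex analytic germ of pure dimension $n\geq2$. The \emph{inner distance} between two points of $X$ is the infimum of the lengths of the paths joining them in $X$. Some regions of $X$ collapse faster than linearly for this distance as they approach the origin. For an isolated surface singularity, the speed of collapse is recorded by the \emph{inner rates} of Birbrair, Neumann and Pichon \cite{BNP}: a rational number $q(v)$ is attached to each exceptional curve $E_v$ of a resolution.

Belotto da Silva, Fantini and Pichon \cite[Theorem B]{BFP} proved that, on the dual graph of a good resolution factoring through the blowup of the maximal ideal and through the Nash transform,
\begin{equation}\label{eq:BFP}
\Delta(q)(v)=m_v\big(2l_v-p_v-\chi(\check E_v)\big).
\end{equation}
Here $m_v$ is the multiplicity of $E_v$, the curve $\check E_v$ is $E_v$ minus the double points, and $l_v$ and $p_v$ count the branches of a generic hyperplane section and of a generic polar curve through $E_v$. They deduced that the topology, the hyperplane sections and the polar curves determine the inner rates \cite[Theorem A]{BFP}.

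Later work on inner rates has concerned surfaces. Cherik extended the theory to finite morphisms, primary ideals and non-isolated singularities \cite{Ch1,Ch2,Ch3}. Formula \eqref{eq:BFP} was applied to polar exploration in \cite{BFNP}. Ratajczak expressed the rates through Mather discrepancies \cite{Ra}, and Nagy and N\'emethi compared them with the analytic semigroup \cite{NN}. For higher dimensions, the authors of \cite{BFP} proposed to use logarithmic Fitting ideals, without expecting a result as precise as \eqref{eq:BFP}.

In this paper we obtain exact formulas in every dimension, with no hypothesis on the singular locus. Following that proposal, we attach to each component $E_v$ of the exceptional divisor $E=\pi^{-1}(0)$ of a good resolution $\pi\colon X_\pi\to X$ its inner rates and their partial sums
\[
1=q_1(v)\leq q_2(v)\leq\dots\leq q_n(v),\qquad Q_k(v)=q_1(v)+\dots+q_k(v).
\]
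At distance $\epsilon$ from the origin, the image of a neighborhood of a general point of $E_v$ is shaped like a polydisc of radii $\epsilon^{q_1(v)},\dots,\epsilon^{q_n(v)}$ (Proposition~\ref{prop:metric}).

Choose a \emph{polarization} of $\pi$, that is, a holomorphic map $\phi\colon X_\pi\to\PP^r$ which embeds every $E_v$. Cutting by general hyperplanes gives a flag $Y_2\subset\dots\subset Y_n=X_\pi$ with $\dim Y_k=k$. We call the germs $X_k=\pi(Y_k)$ the \emph{slices} of $X$. The curves $C_v=E_v\cap Y_2$ are smooth and connected. Let $\Gamma$ be their dual graph, with length $1/(m_vm_w)$ on each edge $[v,w]$. Let $a_v$ be the degree of $\phi(C_v)$. Let $l_v$ and $p_{k,v}$ be the intersection numbers of $C_v$ with the transforms of a generic hyperplane section of $X$ and of the polar hypersurface of a generic projection $X_k\to\C^k$. Precise definitions, covering non-isolated singularities, are in Section~\ref{sec:statement}.

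\begin{thmintro}\label{thm:A}
Let $(X,0)$ be a reduced germ of pure dimension $n\geq2$ and let $\pi$ be a polarized good resolution. All the inner rates $q_k(v)$ of all the components of $\pi^{-1}(0)$ can be computed by linear algebra from:
\begin{enumerate}
\item the graph $\Gamma$, weighted by the genera, the self-intersections and the degrees $a_v$ of the curves $C_v$;
\item the hyperplane numbers $l_v$;
\item the polar numbers $p_{k,v}$, for $2\leq k\leq n$.
\end{enumerate}
\end{thmintro}

The linear equations involved have the following form.

\begin{thmintro}[Laplacians of the inner rates]\label{thm:B}
In the situation of Theorem~\ref{thm:A}, for $2\leq k\leq n$ and every vertex $v$ of $\Gamma$,
\[
\Delta_\Gamma(Q_k)(v)=m_v\big(Q_k(v)\,l_v-p_{k,v}-\chi(\check C_v)-(k-2)a_v\big).
\]
In particular, for $3\leq k\leq n$,
\[
\Delta_\Gamma(q_k)(v)=m_v\big(q_k(v)\,l_v-a_v+p_{k-1,v}-p_{k,v}\big).
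\]
If $\pi$ factors through the blowup of the maximal ideal, then moreover
\[
\Delta_\Gamma(q_2)(v)=m_v\big(2l_v-p_{2,v}-\chi(\check C_v)\big).
\]
\end{thmintro}

For $n=2$ there is nothing to slice and we recover \eqref{eq:BFP}. The rates of the \emph{nodes}, which include the divisors over $0$ of the normalized Nash transform and of the normalized blowup of the origin, can be computed without choosing a polarization (Corollary~\ref{cor:nodes}).

The literal extension of \cite[Theorem A]{BFP} would use only what we call the \emph{classical data}: the topology of $(X_\pi,E)$ with its Chern classes, and the configuration of a generic hyperplane section and of the generic polar varieties of $X$ of all dimensions. These data do determine $Q_n$ (Corollary~\ref{cor:total}). Our last theorem shows that the literal extension is nevertheless false in every dimension $n\geq3$, even for nodes of isolated hypersurface singularities.

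\begin{thmintro}\label{thm:C}
Let $n\geq3$ and $2\leq k\leq n-1$. There is a family $(X_s,0)\subset(\C^{n+1},0)$ of weighted homogeneous isolated hypersurface singularities, with $s$ in a disc, and a holomorphic family of good resolutions $\pi_s$ factoring through the blowup of the maximal ideal and through the Nash transform, such that:
\begin{enumerate}
\item the exceptional components, together with the strict transforms of a generic hyperplane section and of a generic flag of polar varieties, form a differentiably trivial family;
\item one exceptional component is a divisor of the normalized Nash transform for every $s$, and its inner rates are
\[
(1,3,\dots,3,\mathbf 3,\mathbf 7,7,\dots,7)\ \text{ if } s\neq0,\qquad
(1,3,\dots,3,\mathbf 4,\mathbf 6,7,\dots,7)\ \text{ if } s=0,
\]
where the bold entries are $q_k$ and $q_{k+1}$;
\item if $n=3$ and $s\neq0$, then $(X_s,0)$ is not inner bilipschitz equivalent to $(X_0,0)$.
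\end{enumerate}
\end{thmintro}

Thus a combination $c_2q_2+\dots+c_nq_n$ is determined by the classical data if and only if $c_2=\dots=c_n$. Part (iii) also contrasts with normal surfaces, where these data determine the inner Lipschitz type by \cite{BNP,BFP}.

\begin{center}$\diamond$\end{center}

Several ingredients come from earlier work. Logarithmic Fitting ideals and their relation to Hsiang--Pati coordinates \cite{HP} are studied in \cite{BBGM}. We need such coordinates only at a general point of a divisor, where they are elementary. The identity behind the formula for $Q_n$ is the description of the Mather canonical divisor in \cite{dFEI}, and Cherik \cite{Ch1} replaced the monodromy argument of \cite{BFP} by adjunction. Slicing is what allows us to separate the individual rates. The invariant used in Theorem~\ref{thm:C}(iii) is a variant of the fast loops of \cite{BF,BNP}; see \cite{KM} for fast cycles in higher dimension.

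Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rates} defines the inner rates and gives their metric meaning. Theorem~\ref{thm:B} is proved in Section~\ref{sec:laplacian}, Theorem~\ref{thm:A} in Section~\ref{sec:applications}, and Theorem~\ref{thm:C} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Good resolutions}
A \emph{good resolution} of $(X,0)$ is a projective modification $\pi\colon X_\pi\to X$ such that $X_\pi$ is smooth and the set $E=\pi^{-1}(0)$ is a simple normal crossing divisor $\sum_vE_v$. We regard $X_\pi$ as a germ along $E$. It may be disconnected, and $\pi$ need not be an isomorphism over the smooth locus. Every divisorial valuation centered at $0$ appears on a good resolution, and every good resolution has a polarization.

We use the same symbol for a function or form on $\C^N$ and for its pullback. The \emph{multiplicity} of $E_v$ is $m_v=\ord_{E_v}(\fm)$, where $\fm$ is the maximal ideal of $(X,0)$. For a generic linear form $h$ we have
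\begin{equation}\label{eq:h}
\operatorname{div}(h)=\sum_vm_vE_v+H,
\end{equation}
where $H$ is effective and has no component in $E$.

Near a general point of $E_v$, take coordinates $(u,x_2,\dots,x_n)$ with $E_v=\{u=0\}$. Logarithmic forms are generated by the wedge products of $du/u,dx_2,\dots,dx_n$. The \emph{order} of a form along $E_v$ is the largest $d$ such that it equals $u^d$ times a logarithmic form.

\subsection{Slices}\label{sec:slices}
Let $\phi\colon X_\pi\to\PP^r$ be a holomorphic map, not necessarily a polarization, and put $A=\phi^*\cO(1)$. We call $E_v$ \emph{visible} if $\phi|_{E_v}$ is generically finite onto its image, and we assume that some component is visible. Choose general hyperplanes $G_1,\dots,G_{n-2}$ and set
\[
Y_k=\phi^{-1}(G_1\cap\dots\cap G_{n-k}),\qquad X_k=\pi(Y_k)\qquad(2\leq k\leq n).
\]
By Bertini's theorems, $Y_k$ is smooth of dimension $k$ and transverse to all intersections of components of $E$. None of its components lies in the locus where $\pi$ is not an isomorphism. Hence $Y_k\to X_k$ is a good resolution. If $E_v$ is visible, then $E_v\cap Y_k$ is nonempty and connected.

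Let $C_i$ be the components of $C=E\cap Y_2$, and let $\Gamma$ be their dual graph, with one edge for each double point. Write $m_i$ for the multiplicity of the component of $E$ containing $C_i$, and $\check C_i$ for $C_i$ minus the double points. Since $C$ is contracted by a modification, its intersection matrix $M=(C_i\cdot C_j)$ on $Y_2$ is negative definite \cite{Gr}. If $\phi$ is a polarization, the $C_i$ are exactly the curves $C_v=E_v\cap Y_2$.

\begin{example}\label{ex:1}
Let $X=\C^3$, with coordinates $x,y,z$. Blow up the origin, and then the line $\{z=0\}$ of the exceptional plane $E_0$, creating $E_1$. The result is the blowup of the ideal $(xz,yz,z^2)+(x,y)^3$, whose monomial generators give a polarization with $A=\cO(-2E_0-3E_1)$. The slice $X_2$ is an $A_2$ singularity, and $C_0,C_1$ are the two $(-2)$-curves of its minimal resolution.
\end{example}

\subsection{Laplacians}
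As in \cite{BFP}, an edge $[i,j]$ of $\Gamma$ has length $1/(m_im_j)$. We extend a function $f$ on the vertices affinely over the edges. Its \emph{Laplacian} at a vertex is the sum of its outgoing slopes:
\begin{equation}\label{eq:lap}
\Delta_\Gamma(f)(i)=\sum_jm_im_j\,(C_i\cdot C_j)\,\big(f(j)-f(i)\big).
\end{equation}

\section{The inner rate functions}\label{sec:rates}

\begin{definition}
For $1\leq k\leq n$, let $d_k(v)$ be the least order along $E_v$ of the pullback of a holomorphic $k$-form on $(\C^N,0)$. Put $d_0(v)=0$. The \emph{inner rates} of $E_v$ are
\[
q_k(v)=\frac{d_k(v)-d_{k-1}(v)}{m_v},\qquad\text{so that}\qquad Q_k(v)=\frac{d_k(v)}{m_v}.
\]
\end{definition}

These numbers depend only on the germ and on the valuation $\ord_{E_v}$. The order $d_k(v)$ is attained by $dz_1\wedge\dots\wedge dz_k$ for generic linear forms $z_i$, because such products generate all $k$-forms.

Let $\mathcal N$ be the submodule of the logarithmic $1$-forms generated by the differentials of the coordinates of $\C^N$. Over the discrete valuation ring of $E_v$, the integers $m_vq_k(v)$ are the exponents of the elementary divisors of $\mathcal N$. Hence $q_1\leq\dots\leq q_n$. A function vanishing on $E_v$ has the same order as its differential, so $q_1=1$.

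The integer $d_n(v)-1$ is the Mather discrepancy of \cite{dFEI}. For an isolated surface singularity, $q_2$ is the usual inner rate by \cite[Remark 3.5]{BFP}.

The next lemma is the case of a general point in the comparison between Fitting ideals and Hsiang--Pati coordinates of \cite[Section 3]{BBGM}. We include a proof, omitting $v$ from the notation.

\begin{lemma}\label{lem:model}
Let $z_1,\dots,z_N$ be generic linear coordinates. At a general point $p$ of $E_v$ there are local coordinates $(u,x_2,\dots,x_n)$ and holomorphic functions $g_k$ such that
\[
z_1=u^m,\qquad z_k=g_k(u,x_2,\dots,x_{k-1})+u^{mq_k}x_k\quad(2\leq k\leq n),
\]
and $\mathcal N$ is generated at $p$ by $d(u^m),u^{mq_2}dx_2,\dots,u^{mq_n}dx_n$.
\end{lemma}

\begin{proof}
Put $\omega_k=dz_1\wedge\dots\wedge dz_k$. Choose $p$ on no other component of $E$, such that $z_1/u^m$ and the logarithmic forms $\omega_k/u^{d_k}$ do not vanish at $p$. Multiplying $u$ by a unit, we get $z_1=u^m$.

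Suppose that $x_2,\dots,x_{k-1}$ have been constructed. Complete $u,x_2,\dots,x_{k-1}$ to a coordinate system in any way, and call the added coordinates $y$. Then
\[
\omega_{k-1}=m\,u^{d_{k-1}}\frac{du}u\wedge dx_2\wedge\dots\wedge dx_{k-1}.
\]
For every $j$ the form $\omega_{k-1}\wedge dz_j$ has order at least $d_k$, so
\begin{equation}\label{eq:div}
u^{mq_k}\text{ divides all the derivatives }\partial z_j/\partial y.
\end{equation}
We can therefore write $z_k=z_k|_{y=0}+u^{mq_k}x_k$. Since $\omega_k/u^{d_k}$ does not vanish at $p$, some derivative $\partial x_k/\partial y$ is nonzero there. So $x_k$ can be taken as the next coordinate, which completes the induction.

In the final coordinates, \eqref{eq:div} shows that $u^{mq_k}$ divides $\partial z_j/\partial x_k$. Also $u^{m-1}$ divides $\partial z_j/\partial u$. Hence every $dz_j$ lies in the module generated by the listed forms. Conversely, $dz_1,\dots,dz_n$ are expressed in these forms by a unipotent triangular matrix.
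\end{proof}

All the rates can be read from the inner distance.

\begin{proposition}\label{prop:metric}
Let $U$ be a small closed polydisc centered at $p$ in these coordinates, and let $q\geq1$. As $\epsilon\to0$, the least number of inner balls of radius $\epsilon^q$ needed to cover $\pi(U)\cap\{\|z\|\leq\epsilon\}$ is comparable to
\[
\epsilon^{-2\sum_{k=1}^n\max(q-q_k,\,0)}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:model}, on $U$ the norm $\|z\|$ is comparable to $|u|^m$, and the pullback of the Hermitian metric is comparable to
\[
|d(u^m)|^2+\sum_{k\geq2}|u|^{2mq_k}|dx_k|^2.
\]
The disc $\{|u|^m\leq\epsilon\}$ with the metric $|d(u^m)|^2$ is a flat cone of radius $\epsilon$. For any fixed small $c>0$, it is covered by $O(\epsilon^{2(1-q)})$ balls of radius $c\epsilon^q$. The $x_k$-disc is covered by $O(\epsilon^{-2\max(q-q_k,0)})$ discs of radius $c\epsilon^{q-q_k}$. Taking products gives the upper bound.

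For the lower bound, let $k$ be the largest index with $q_k\leq q$. The map $(z_1,\dots,z_k)$ depends only on $(u,x_2,\dots,x_k)$. In these variables it is at most $m$-to-one off $\{u=0\}$, with Jacobian $mu^{d_k-1}$. The image of our set in $\C^k$ therefore has volume at least a constant times $\epsilon^{2Q_k}$. The image of an inner ball of radius $\epsilon^q$ has volume $O(\epsilon^{2kq})$.
\end{proof}

\section{The Laplacians of the inner rates}\label{sec:laplacian}

\subsection{Statement of the main theorem}\label{sec:statement}
We keep the setting of Section~\ref{sec:slices}, where $\phi$ need not be a polarization. Let $(\ell_1,\dots,\ell_k)\colon X_k\to\C^k$ be a generic linear projection. The form $d\ell_1\wedge\dots\wedge d\ell_k$ is a section of $K_{Y_k}+E|_{Y_k}$. Write its divisor as $D_k+R_k$, where $D_k$ is supported in $E$ and $R_k$ has no component in $E$. Thus
\begin{equation}\label{eq:top}
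D_k\sim K_{Y_k}+E|_{Y_k}-R_k .
\end{equation}
By genericity, the coefficients of $D_k$ are the invariants $d_k$ of the germ $X_k$.

We call $R_k$ the \emph{polar divisor} of $X_k$. If $X$ has an isolated singularity and $\pi$ is an isomorphism outside $E$, it is the strict transform of the polar hypersurface. In general it may have further components, which supply the correction for non-isolated singularities.

Define vectors $\underline m,\underline l,\underline a,\underline p_k,\underline K$, indexed by the vertices of $\Gamma$, with entries
\[
m_i,\qquad l_i=H\cdot C_i,\qquad a_i=A\cdot C_i,\qquad p_{k,i}=R_k\cdot C_i,\qquad K_i=-\chi(\check C_i).
\]
When the last $k-2$ hyperplanes are general with respect to $R_k$, the number $p_{k,i}$ counts the intersections of the curve $R_k\cap Y_2$ with $C_i$, with multiplicities.

\begin{theorem}\label{thm:main}
We have $M\underline m=-\underline l$. For $2\leq k\leq n$, let $\underline\delta_k$ be the unique solution of
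\[
M\underline\delta_k=\underline K-(k-2)\underline a-\underline p_k .
\]
If $E_v$ is visible, then the entry of $\underline\delta_k$ at the curve $E_v\cap Y_2$ is $m_vQ_k(v)$.
\end{theorem}

For isolated surface singularities this is \cite[Proposition 5.3]{BFP}.

\subsection{Inner rates of slices}

\begin{lemma}\label{lem:slice}
If $E_v$ is visible, then the coefficient of $E_v\cap Y_k$ in $D_k$ is $d_k(v)$.
\end{lemma}

\begin{proof}
Since $Y_k$ is transverse to $E$, logarithmic forms restrict to logarithmic forms. The coefficient is therefore at least $d_k(v)$. It remains to find a $k$-form on $\C^N$ whose restriction to a general $Y_k$ has order exactly $d_k(v)$.

Fix generic linear coordinates before choosing the hyperplanes. Let $\beta$ be the residue along $E_v$ of $u^{-d_k(v)}dz_1\wedge\dots\wedge dz_k$. It is a $(k-1)$-form with values in a line bundle, defined on the complement $E_v^\circ$ in $E_v$ of the other components. In the coordinates of Lemma~\ref{lem:model} it equals $m_v\,dx_2\wedge\dots\wedge dx_k$, so $\beta\neq0$.

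Consider the incidence variety
\[
I=\big\{(p,G_1,\dots,G_{n-k})\ :\ p\in E_v^\circ,\ \phi(p)\in G_1\cap\dots\cap G_{n-k}\big\}.
\]
It is irreducible of dimension $(n-k)r+k-1$. Let $I'\subset I$ be the closed subset where $\beta\wedge d\gamma_1\wedge\dots\wedge d\gamma_{n-k}$ vanishes at $p$, with $\gamma_j$ a local equation of $\phi^*G_j$ on $E_v$.

At a general point $p$ we have $\beta(p)\neq0$, and $\phi|_{E_v}$ is an immersion. The $d\gamma_j(p)$ can then be arbitrary nonzero covectors, so $I'\neq I$. For general hyperplanes, the fiber of $I'$ thus has dimension at most $k-2$. Hence $\beta$ restricts to a nonzero form on $E_v\cap Y_k$. Residues commute with restriction, so $dz_1\wedge\dots\wedge dz_k|_{Y_k}$ has order exactly $d_k(v)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Intersecting \eqref{eq:h} with the curves $C_i$ gives $M\underline m=-\underline l$.

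The surface $Y_2$ is cut out in $Y_k$ by $k-2$ sections of $A$, so $K_{Y_2}=(K_{Y_k}+(k-2)A)|_{Y_2}$. Restricting \eqref{eq:top} to $Y_2$ gives
\[
D_k|_{Y_2}\sim K_{Y_2}+C-(k-2)A|_{Y_2}-R_k|_{Y_2}.
\]
By adjunction on $Y_2$, we have $(K_{Y_2}+C)\cdot C_i=-\chi(\check C_i)$. The vector of coefficients of $D_k|_{Y_2}$ therefore solves the system. It is the only solution, because $M$ is negative definite. Lemma~\ref{lem:slice} identifies its entries at the visible components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a polarization every component is visible, so the entries of $\underline\delta_k$ are the numbers $m_vQ_k(v)$. By \eqref{eq:lap} and Theorem~\ref{thm:main},
\begin{align*}
\Delta_\Gamma(Q_k)(v)&=m_v\big((M\underline\delta_k)_v-Q_k(v)(M\underline m)_v\big)\\
&=m_v\big(-\chi(\check C_v)-(k-2)a_v-p_{k,v}+Q_k(v)l_v\big).
\end{align*}
The second formula follows by subtraction.

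For the third, it suffices to show that $q_2(v)=1$ when $l_v\neq0$. If $\pi$ factors through the blowup of $\fm$, then $H$ is the pullback of a hyperplane by the induced map $X_\pi\to\PP^{N-1}$. When $l_v\neq0$ this map is not constant on $E_v$, and neither is $z_2/z_1$ for generic coordinates. Then $dz_1\wedge dz_2=z_1^2\,\frac{dz_1}{z_1}\wedge d(z_2/z_1)$ has order $2m_v$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{From global data to inner rates}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The data determine $M$, $\underline K$, $\underline a$, $\underline l$ and the $\underline p_k$. By Theorem~\ref{thm:main}, we have $\underline m=-M^{-1}\underline l$ and
\[
\big(m_vq_2(v)\big)_v=M^{-1}(\underline K-\underline p_2),\qquad
\big(m_vq_k(v)\big)_v=M^{-1}(\underline p_{k-1}-\underline p_k-\underline a)\quad(k\geq3).\qedhere
\]
\end{proof}

\begin{example}
In Example~\ref{ex:1} we have $\underline l=(1,1)$, $\underline a=(1,4)$ and $\underline K=(-1,-1)$. The polar curve of the $A_2$ singularity gives $\underline p_2=(1,1)$, and $\underline p_3=0$ since $X$ is smooth. We find $\underline m=(1,1)$, $\underline\delta_2=(2,2)$ and $\underline\delta_3=(3,4)$. The rates are $(1,1,1)$ for $E_0$ and $(1,1,2)$ for $E_1$. This agrees with the expression $(u,ux_2,u^2x_3)$ of $\pi$ along $E_1$.
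\end{example}

\subsection{The rates of the nodes}
Suppose that $\pi$ factors through the blowup of $\fm$ and through the Nash transform. Then $z\mapsto([z],T_zX)$ extends holomorphically to $X_\pi$. Composing with the Pl\"ucker and Segre embeddings gives a map $\phi_{\mathrm{can}}$ to a projective space. A \emph{node} is a component that is visible for $\phi_{\mathrm{can}}$. For surfaces, these are the $\mathcal L$-nodes and $\mathcal P$-nodes of \cite{BFP}.

The family of slices $X_k$ defined by $\phi_{\mathrm{can}}$ depends only on the embedded germ, and we call them the \emph{canonical slices}. Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:nodes}
The inner rates of all the nodes are determined by the weighted graph and the numbers $l_i$ and $p_{k,i}$ of a general flag of canonical slices.
\end{corollary}

\subsection{The total rate}

\begin{corollary}\label{cor:total}
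The divisor $D_n=\sum m_vQ_n(v)E_v$ is the only divisor supported on $E$ with the same cohomology class as $K_{X_\pi}+E-R_n$. In particular, the classical data, with the polar hypersurface understood as $R_n$, determine every $Q_n(v)$.

Suppose that $X$ has an isolated singularity, and that $\pi$ is an isomorphism outside $E$ and factors through the blowup of $\fm$ and through the Nash transform. Then every prime divisor $E'$ over $X_\pi$ with center in $E$ satisfies
\[
Q_n(E')=\frac{\ord_{E'}(D_n)+\operatorname{ld}(E')}{\ord_{E'}(\sum m_vE_v)},
\]
where $\operatorname{ld}$ is the log discrepancy with respect to the pair $(X_\pi,E)$.
\end{corollary}

\begin{proof}
The class of $D_n$ is given by \eqref{eq:top}. A cohomologically trivial divisor supported on $E$ is zero, as one sees by choosing a polarization and using the invertibility of $M$. In the same way, \eqref{eq:h} determines the $m_v$.

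Under the additional hypotheses, $\fm\cO_{X_\pi}=\cO(-\sum m_vE_v)$. The pullbacks of the $n$-forms generate an invertible subsheaf of $\cO(K_{X_\pi}+E)$ \cite[Theorem 2.5]{BBGM}. It is the whole sheaf outside $E$, so it equals $\cO(K_{X_\pi}+E-D_n)$. By definition, $\operatorname{ld}(E')$ is the order along $E'$ of a local generator of $\cO(K_{X_\pi}+E)$, and the formula follows.
\end{proof}

For the individual rates there is no such rule when $n\geq3$. To compute the rates of a given divisor, one applies Theorem~\ref{thm:A} to a resolution on which it appears.

\begin{example}
Continue Example~\ref{ex:1} by blowing up the point $u=x_2=x_3=0$ of $E_1$. Along the new plane $E_2$ the resolution reads $(u,u^2x_2,u^3x_3)$. The lines $\{x_2=0\}$ and $\{x_3=0\}$ of $E_2$ are isotopic through lines transverse to the other components. Blowing them up gives divisors with rates $(1,3,3)$ and $(1,2,4)$ respectively.
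\end{example}

\section{Insufficiency of the classical data}\label{sec:sharp}

This section proves Theorem~\ref{thm:C}. From now on, $X_s$ denotes a member of a family and not a slice.

\subsection{The family}
On $\C^{n+1}$ take coordinates $(t,w,x,y)$, with $x\in\C^{k-1}$ and $y\in\C^{n-k}$. We use the weights of the action
\[
\tau\cdot(t,w,x,y)=(\tau t,\tau w,\tau^2x,\tau^4y).
\]
Let $V$ be the span of the monomials of weight $20$ whose ordinary degree in $(w,x,y)$ is at least $3$. For a general $P'\in V$, set
\[
P=t^{19}w+t^{14}x_1y_1+t^{16}\sum_{j\geq2}x_j^2+t^{12}\sum_{j\geq2}y_j^2+P',\qquad F=P+s\,t^{12}y_1^2,
\]
and let $X_s=\{F=0\}$. Subscripts on $P$ and $F$ denote partial derivatives, so $F_x$ and $F_y$ are vectors. Put $o=(1,0,0,0)$. We call a map \emph{transverse} if it is a submersion at each of its zeros.

\begin{lemma}\label{lem:generic}
For general $P'$ the following hold.
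\begin{enumerate}[label=(\alph*)]
\item On $\{t=1\}$ and on $\{w=1\}$, the maps $P$, $(P,P_y)$ and $(P,P_y,P_x)$ are transverse.
\item On each $\{t=w=0,\ x_j=1\}$, the maps $P$ and $(P,P_y)$ are transverse. On each $\{t=w=x=0,\ y_j=1\}$, the map $P$ is transverse.
\item The coefficient $\kappa$ of $t^8y_1^3$ in $P$ is nonzero.
\item If $n=3$, then $o$ is the only zero of $(P,P_y,P_x,P_{yy})$ in $\{t=1\}\cup\{w=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\geq8$, the restrictions to $\{t=1\}$ or $\{w=1\}$ of the polynomials of weight $e$ include all polynomials of degree at most $2$. The space $V$ contains all the multiples of weight $20$ of $w^3$, $x_j^3$ and $y_j^3$. These cubes have weight at most $12$, and at each point other than $o$ one of them is nonzero. So $V$ realizes every $2$-jet at every point other than $o$ of these two hyperplanes.

By Sard's theorem, the maps in (a) and (d) are transverse away from $o$ for general $P'$. For (d) this means that there are no zeros there, since the map has four components and three variables. At $o$, condition (a) is clear from the explicit terms of $P$.

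Finally, $V$ contains every polynomial of weight $20$ in $(x,y)$. These realize all $1$-jets on the spaces in (b), so Sard's theorem applies again. Condition (c) is clear.
\end{proof}

By (a) and (b), $X_0$ is smooth outside the origin. These conditions are open and $(X_0\smallsetminus\{0\})/\C^*$ is compact, so they hold for $F$ when $s$ is small. We shrink the disc of parameters whenever needed.

\subsection{Simultaneous resolution}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
The Nash transform of $X_s$ is the blowup of $J=(F_t,F_w,F_x,F_y)$. We first perform the weighted blowup of the origin, for all $s$ at once.

A point of the exceptional divisor for $s=0$ is represented by some $e\in X_0$ in one of the affine spaces of Lemma~\ref{lem:generic}(a),(b). Let $\Sigma_s$ be the section of $X_s$ by the corresponding hyperplane $t=1$, $w=1$, $x_j=1$ or $y_j=1$. Near that point the weighted blowup is $(\C\times\Sigma_s)/G$, where $G\subset\C^*$ is the finite stabilizer of $e$. The map to $X_s$ is $(\tau,z)\mapsto\tau\cdot z$.

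The pullbacks of the two ideals to $\C\times\Sigma_s$ are
\[
\fm=\tau\,(t,w,\tau x,\tau^3y),\qquad J=\tau^{16}(F_y,\tau^2F_x,\tau^3F_t,\tau^3F_w).
\]
Near $e$, according to the first group of generators that contains a unit, they become
\begin{align*}
\tau^{-1}\fm&=(1),\quad(t,w,\tau)\quad\text{or}\quad(t,w,\tau x,\tau^3),\\
\tau^{-16}J&=(1),\quad(F_y,\tau^2)\quad\text{or}\quad(F_y,\tau^2F_x,\tau^3).
\end{align*}
By Lemma~\ref{lem:generic}(b), the function $F_x$ appears here only if $(t,w)\neq0$ at $e$, and $F_y$ appears only if $(t,w,x)\neq0$ at $e$. In every case, (a) and (b) say that the functions other than $\tau$ appearing in the two expressions have independent differentials on $\Sigma_0$ at $e$.

Complete these functions to a coordinate system by ambient coordinates centered at $e$. We obtain coordinates on $\C\times\Sigma_s$ that depend holomorphically on $s$ and are eigenfunctions for $G$. In them, both ideals are independent of $s$. The ideals on the quotient are the invariant parts of these ideals. Hence the family of weighted blowups, together with $\fm$ and $J$, is locally analytically a product with the disc.

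Resolution of singularities and principalization of ideals can be performed by blowups in a way that commutes with local analytic isomorphisms and with products by a manifold \cite{BM,W}. Apply this to the total space and to the ideal $\fm J$. We obtain a family $\mathcal Y$ of good resolutions $\pi_s$. It is smooth over the disc, its exceptional divisor has relative simple normal crossings, and $\fm$ and $J$ are invertible on it. Each $\pi_s$ is an isomorphism over $X_s\smallsetminus\{0\}$.

The generators of $\fm$ and of $J$ define two holomorphic maps $\mathcal Y\to\PP^n$. Pull back $n$ general hyperplanes by each map. By Bertini's theorem, for $s=0$ these divisors and the exceptional components have simple normal crossings near $\pi_0^{-1}(0)$. By compactness the same holds for small $s$. The strict transforms of the hyperplane sections and of a flag of polar varieties are intersections of these divisors.

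Using a partition of unity, lift the real coordinate vector fields of the disc to vector fields tangent to all these divisors and to the exceptional components. Their flows trivialize the configuration near the compact exceptional divisor.
\end{proof}

\subsection{The jump of the rates}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
We work at $o$ on $\Sigma_s=X_s\cap\{t=1\}$, and write $O(j)$ for terms vanishing to order $j$ at $o$. Since $F_w(o)=1$, the functions $(x,y)$ are coordinates on $\Sigma_s$, and $w=O(2)$. Put
\[
\lambda=F_y,\qquad\eta=(y_1,x_2,\dots,x_{k-1}).
\]
We have $\lambda_1=x_1+2sy_1+O(2)$ and $\lambda_j=2y_j+O(2)$ for $j\geq2$. So $(\eta,\lambda)$ is a coordinate system at $o$. The same is true of $(F_x,F_y)$, and therefore $J=\tau^{16}(\lambda,\tau^2\eta,\tau^3)$.

One chart of the blowup of this ideal has coordinates $(\tau,\eta',\lambda')$, where $\eta=\tau\eta'$ and $\lambda=\tau^3\lambda'$. Let $v_s$ be the divisor $\{\tau=0\}$ of this chart. It has multiplicity $1$. On it, the Gauss map has among its affine coordinates $\lambda'$ and an invertible linear function of $\eta'$. Thus $v_s$ is a divisor of the normalized Nash transform, and the $v_s$ are the fibers of one exceptional component of $\mathcal Y$.

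Along $v_s$, the module $\mathcal N$ is generated by $d\tau$, $\tau\,dw$, $\tau^2dx$ and $\tau^4dy$. The relation $F_w\,dw=-F_x\,dx-F_y\,dy$ makes $\tau\,dw$ redundant, because $\tau$ divides $F_x$ and $\tau^3$ divides $F_y$. The forms $\tau^4dx,\tau^4dy$ generate the same module as $\tau^4d\eta,\tau^4d\lambda$. Hence $\mathcal N$ is generated by
\[
\tau\frac{d\tau}\tau,\qquad\tau^3d\eta'_j\ \ (j\geq2),\qquad\tau^5d\eta_1',\qquad\tau^7d\lambda'_j\ \ (j\geq1),\qquad\tau^3\frac{\partial x_1}{\partial\eta_1}d\eta_1'+\tau^5\theta,
\]
where $\theta=\sum_j\frac{\partial x_1}{\partial\lambda_j}d\lambda_j'$. Since $\partial x_1/\partial\lambda_1$ is a unit, we may replace $d\lambda_1'$ by $\theta$ in the logarithmic basis.

For $s\neq0$, the function $\partial x_1/\partial\eta_1$ equals $-2s$ at $o$, so it is a unit. For $s=0$ it vanishes at $o$. On the $\eta_1$-axis, the equation $\lambda_1=0$ then gives $x_1=-3\kappa\eta_1^2+O(3)$. By Lemma~\ref{lem:generic}(c), $\partial x_1/\partial\eta_1$ has order exactly $1$ along $v_0$.

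So $\mathcal N$ splits into two parts. The first is diagonal, with the exponent $1$ once, the exponent $3$ taken $k-2$ times, and the exponent $7$ taken $n-k-1$ times. The second is generated, in the basis $(d\eta_1',\theta)$, by
\[
(\text{unit}\cdot\tau^b,\ \tau^5),\qquad(\tau^5,0),\qquad(0,\tau^7),
\]
with $b=3$ for $s\neq0$ and $b=4$ for $s=0$. The least order of an entry is $b$, and the least order of a $2\times2$ minor is $10$. The two remaining exponents are thus $b$ and $10-b$.
\end{proof}

\subsection{The jump of the Lipschitz type}
Now let $n=3$, so that $x$ and $y$ are single variables. For $p\in X_s$, let $B(p,\delta)$ be the connected component of $X_s\cap\{\|z-p\|<\delta\}$ containing $p$.

For a fixed semialgebraic set, two points in one component of its intersection with a ball of radius $\delta$ can be joined in the set by a path of length at most $K\delta$, with $K$ independent of the ball \cite[Chapter 4]{YC}. So $B(p,\delta)$ contains the inner ball of radius $\delta$ and lies in the inner ball of radius $K\delta$. The inner distance from $p$ to $0$ is comparable to $\|p\|$, as one sees by following the path $\tau\cdot p$, $0\leq\tau\leq1$. The following property is therefore invariant under inner bilipschitz homeomorphisms of germs.

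\begin{quote}
(L) There are constants $C,c>0$ and points $p_i\to0$, with $\rho_i=\|p_i\|>0$, such that none of the inclusions $B(p_i,C\rho_i^{8/3})\hookrightarrow B(p_i,c\rho_i^2)$ is null-homotopic.
\end{quote}

Theorem~\ref{thm:C}(iii) follows from the next two lemmas. Both use that, by Lemma~\ref{lem:generic}(b), $F$ has degree $5$ in $y$ with constant nonzero leading coefficient. Consequently, on a connected subset of $X_s$ on which $(t,w,x)$ is bounded and varies little, $y$ also varies little.

\begin{lemma}
The germ $(X_0,0)$ has property (L).
\end{lemma}

\begin{proof}
By the Morse lemma, $\Sigma_0=X_0\cap\{t=1\}$ has coordinates $\alpha=y+O(2)$ and $\beta=x+O(2)$ at $o$ in which $w=-\alpha\beta$. Write points of $X_0$ as $\tau\cdot z$ with $z=(1,w,x,y)\in\Sigma_0$. For small $\rho>0$, consider the loop
\[
\tau=\rho,\qquad\alpha=\rho^{1/3}\zeta,\qquad\beta=\rho^{2/3}\zeta^{-1}\qquad(|\zeta|=1).
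\]
On it $w=-\rho$ and $x=O(\rho^{2/3})$, so its diameter in $\C^4$ is $O(\rho^{8/3})$. Its base point $p$ has norm comparable to $\rho$.

Fix a small $c>0$. On $B(p,c\rho^2)$ we have $|\tau-\rho|<c\rho^2$, $|\tau w+\rho^2|<c\rho^2$ and $|x|\leq2c$ when $\rho$ is small. Hence $w\neq0$, and $z$ stays in the domain of the coordinates $(\alpha,\beta)$. So $\alpha$ is a nowhere vanishing continuous function on $B(p,c\rho^2)$. It has winding number $1$ along the loop.
\end{proof}

\begin{lemma}
For small $s\neq0$, the germ $(X_s,0)$ does not have property (L).
\end{lemma}

\begin{proof}
Call a point of $X_s\smallsetminus\{0\}$ \emph{critical} if $F_x=F_y=0$ there. By Lemma~\ref{lem:generic}(a),(b) and compactness, there is exactly one critical orbit of $X_s$ near each critical orbit of $X_0$, and there are no others. The one near the orbit of $o$ is that orbit itself, and $F_{yy}(o)=2s$. By (d), $F_{yy}\neq0$ at every critical point of $X_s$.

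Let $p_i\to0$ and $C>0$. Write $\rho=\|p_i\|$ and $B_i=B(p_i,C\rho^{8/3})$. It suffices to contract $B_i$ in $X_s$, along a subsequence, by a homotopy whose image has diameter $o(\rho^2)$. Indeed, that image is connected and contains $p_i$, so it eventually lies in $B(p_i,c\rho^2)$.

Passing to a subsequence, we have $p_i=\tau_i\cdot e_i$ with $e_i\to e$. Here either all the $e_i$ lie in $\{x=1\}$ and $t(e)=w(e)=0$, or they all lie in $\{t=1\}$, or they all lie in $\{w=1\}$.

\emph{Case 1: $t(e)=w(e)=0$.} Then $\rho=o(|\tau_i|)$. By (b) we have $F_y(e)\neq0$, so near $e$ the set $X_s$ is the graph of a holomorphic function of $(t,w,x)$. On the connected set $\tau_i^{-1}\cdot B_i$, these coordinates vary by $O(\rho^{8/3}/|\tau_i|^2)=o(1)$. This set therefore lies in the graph. Contract it linearly in $(t,w,x)$ to $e_i$, and apply $\tau_i$. The resulting homotopy has diameter $O(\rho^{8/3})$.

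In the remaining cases we assume $e_i\in\Sigma_s=X_s\cap\{t=1\}$; the argument for $\{w=1\}$ is the same with $t$ and $w$ exchanged. Now $|\tau_i|$ is comparable to $\rho$. Write the points of $B_i$ as $\tau\cdot(1,w,x,y)$. Then $\tau$, $w$, $x$ and $y$ vary on $B_i$ by
\[
O(\rho^{8/3}),\qquad O(\rho^{5/3}),\qquad O(\rho^{2/3}),\qquad o(1)
\]
respectively. We contract $\tau$ linearly. It remains to contract the image of $B_i$ in $\Sigma_s$ so that $w$ varies by $o(\rho)$ and $(x,y)$ by $o(1)$.

\emph{Case 2: $e$ is not critical.} Then $w$ is part of a coordinate system on $\Sigma_s$ at $e$. We contract linearly to $e_i$ in these coordinates.

\emph{Case 3: $e$ is critical.} Then $(x,y)$ are coordinates on $\Sigma_s$ at $e$. The function $w'=w-w(e)$ has a nondegenerate critical point there by (a), and $\partial^2w'/\partial y^2\neq0$. By the Morse lemma with a parameter, there are coordinates $(\xi,\gamma)$ centered at $e$, with $\xi$ a function of $x$ alone, such that $w'=\xi^2-\gamma^2$. Put $\alpha=\xi+\gamma$ and $\beta=\xi-\gamma$, so that $w'=\alpha\beta$.

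If $w'(e_i)=o(\rho)$, then $w'=o(\rho)$ on $B_i$, and we contract radially to $e$ in the coordinates $(\alpha,\beta)$.

Otherwise, pass to a subsequence on which $|w'(e_i)|/\rho$ is bounded below. By symmetry, assume $R=|\alpha(e_i)|\geq|\beta(e_i)|$. Then $R\to0$ and $\rho^{1/2}=O(R)$. The function $\alpha/R$ is a root of
\[
T^2-2(\xi/R)\,T+w'/R^2 .
\]
The coefficients are bounded at $e_i$ and vary by $O(\rho^{1/6})$ on $B_i$. Since $B_i$ is connected, $\alpha/R$ varies by $o(1)$ on it. We can therefore contract linearly to $e_i$ in the coordinates $(\alpha,w')$ of $\{\alpha\neq0\}$. During this homotopy $w$ varies by $O(\rho^{5/3})$, while $\alpha$ and $\beta=w'/\alpha$ remain $O(R)=o(1)$.
\end{proof}

\end{document}
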